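# Right-sizing heterogeneous data centers reduces to ski rental

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Quedenfeld proved that right-sizing a data center with $d$ server types and time-dependent operating costs admits a $(2d+1+\varepsilon)$-competitive online algorithm. We give a short, self-contained proof that also removes the $\varepsilon$. The new ingredient is a covering lemma: for each server type, the final states of all prefix-optimal schedules lie below a single one-type schedule of cost at most OPT. The theorem then follows from the classical ski-rental rule, applied to each server separately.

## 1. Problem, previous work and new results

### The problem

There are $m_j$ servers of type $j$, for $j=1,\dots,d$. Powering one up costs $\beta_j\ge 0$, and powering down is free. In each slot $t=1,\dots,T$ we are shown a job volume $\lambda_t\ge0$ and convex nondecreasing functions $f_{t,j}:[0,z_j^{\max}]\to[0,\infty)$. We then choose the numbers of running servers, $x_t\in\prod_j\{0,\dots,m_j\}$.

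The operating cost of a configuration $x$ is the cost of the best distribution of the jobs:

$$
g_t(x)=\min\Big\{\sum_{j=1}^d\sum_{i=1}^{x_j}f_{t,j}(z_{j,i})\;:\;0\le z_{j,i}\le z_j^{\max},\ \ \sum_{j,i}z_{j,i}=\lambda_t\Big\}.
$$

It is $\infty$ if the capacity is insufficient. By convexity, servers of one type may be given equal loads, so this is the function $g_t$ of [1]. A schedule $X=(x_1,\dots,x_T)$, with $x_0=0$, costs

$$
C(X)=\sum_t\Big(g_t(x_t)+\sum_j\beta_j\,(x_{t,j}-x_{t-1,j})^+\Big).
$$

The same formula applies to shorter schedules. Let $\mathrm{OPT}_t$ be the least cost of a schedule for the first $t$ slots, with $\mathrm{OPT}_0=0$. We assume the instance is feasible, so $\mathrm{OPT}=\mathrm{OPT}_T$ is finite.

### Previous work

The model for $d=1$ is due to Lin, Wierman, Andrew and Thereska [6]. For integral schedules and $d=1$, Albers and Quedenfeld [3] obtained the ratio $3$ deterministically and $2$ with randomization. For general $d$ they proved a deterministic lower bound of $2d$ [2].

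The best general upper bounds I know of are in [1]:

- $2d+1+\varepsilon$ for every $\varepsilon>0$ (Theorem 15, the main theorem);
- $2d+1$ if the costs do not depend on time (Theorem 8);
- $2d$ if they depend on neither time nor load (Corollary 9).

I know of no proof of the main theorem other than theirs, which has two stages.

1. The online schedule is cut into blocks. Special time slots are chosen backwards so that each block contains exactly one, and an induction over these slots charges the blocks to prefix optima. This gives the ratio $2d+1+\sum_j\max_t f_{t,j}(0)/\beta_j$, which can be arbitrarily large.
2. A second algorithm subdivides the slots, simulates the first algorithm on the refined instance, and converts the result back. Both the schedules and the optima of the two instances must then be compared.

### What is new

**Theorem 1.** *There is a deterministic online algorithm whose schedule $X$ satisfies $C(X)\le(2d+1)\,\mathrm{OPT}$ on every instance. If each $f_{t,j}$ is a constant function, possibly depending on $t$, then $C(X)\le 2d\cdot\mathrm{OPT}$.*

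This contains all three bounds above and improves the first. The proof has no blocks, special slots, refined instance or second algorithm. They are replaced by Lemma 3, a statement about offline optima alone, which reduces the problem to ski rental.

Three ideas are taken from [1]: staying above the final state of the prefix optimum, separating idle cost from load-dependent cost, and the telescoping in Lemma 2. Lemma 4 is the classical break-even argument [5], applied server by server as in Lu and Chen [7]. Lemma 3 and the resulting reduction are new to the best of my knowledge.

Section 2 is the entire proof and uses no outside result. Section 3 contains optional complements.

## 2. Proof of Theorem 1

### Splitting the cost

Let $\ell_{t,j}=f_{t,j}(0)$ be the idle cost, and put

$$
h_t(x)=g_t(x)-\sum_j\ell_{t,j}x_j .
$$

The function $h_t$ is *nonnegative*, because every running server costs at least its idle cost. It is *nonincreasing* in each coordinate, because an additional server can be given load $0$. These are the only properties of the operating costs that we use.

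For a sequence of numbers $u=(u_1,u_2,\dots)$, with $u_0=0$, let

$$
c_j(u)=\sum_t\big(\ell_{t,j}u_t+\beta_j(u_t-u_{t-1})^+\big).
$$

Writing $X_j$ for the sequence $(x_{t,j})_t$, we have for every schedule $X$

$$
C(X)=\sum_t h_t(x_t)+\sum_j c_j(X_j). \tag{1}
$$

### The algorithm

In slot $t$, compute any optimal schedule $Y^t$ for the first $t$ slots, and let $y_t$ be its last configuration. Choose

$$
x_{t,j}=\max\big\{\,y_{s,j}\;:\;1\le s\le t,\ \ \ell_{s+1,j}+\dots+\ell_{t,j}\le\beta_j\,\big\}. \tag{2}
$$

This uses only the first $t$ slots. The choice $s=t$ is always allowed, so $y_{t,j}\le x_{t,j}\le m_j$ and the schedule is feasible.

### The analysis

**Lemma 2.** $\sum_t h_t(y_t)\le\sum_t g_t(y_t)\le \mathrm{OPT}$.

*Proof.* The first $t-1$ slots of $Y^t$ cost at least $\mathrm{OPT}_{t-1}$, so $g_t(y_t)\le\mathrm{OPT}_t-\mathrm{OPT}_{t-1}$. Sum over $t$. ∎

Call an integer sequence $(u_1,\dots,u_t)$ a *$j$-cover* if $u_s\ge y_{s,j}$ for $1\le s\le t$.

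**Lemma 3 (covering lemma).** *For each $j$ there is a $j$-cover $u$ of length $T$ with $c_j(u)\le\mathrm{OPT}$.*

*Proof.* We prove the following claim by induction on $t$. The lemma is the case $W=Y^T$.

> For every schedule $W=(w_1,\dots,w_t)$ there is a $j$-cover $u$ of length $t$ with $u_t\ge w_{t,j}$ and $c_j(u)\le C(W)$.

The case $t=0$ is trivial. For $t\ge1$ we may assume $w_{t,j}\ge y_{t,j}$. Otherwise we replace $W$ by $Y^t$, which costs no more and ends with more servers of type $j$, so the claim only becomes stronger.

Take the cover given by the induction hypothesis for $(w_1,\dots,w_{t-1})$ and append $u_t=w_{t,j}$. The result is a $j$-cover. Since $u_{t-1}\ge w_{t-1,j}$, the new slot adds at most

$$
\ell_{t,j}w_{t,j}+\beta_j(w_{t,j}-w_{t-1,j})^+
$$

to $c_j(u)$, and $W$ pays at least this much in slot $t$. ∎

**Lemma 4 (ski rental).** *The schedule $X$ defined by (2) satisfies $c_j(X_j)\le 2c_j(u)$ for every $j$-cover $u$ of length $T$.*

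*Proof.* Regard $u$ as running servers $1,\dots,u_t$ in slot $t$, and likewise for $X_j$. Then $c_j$ is the sum of the idle and power-up costs of the individual servers, so it suffices to compare the costs for one server $i$.

Call the server *requested* in slot $t$ if $i\le y_{t,j}$. Both sequences run it whenever it is requested. Rule (2) then keeps it running exactly as long as the idle cost since its latest request, including the current slot, is at most $\beta_j$. If it is never requested, the algorithm pays nothing. Otherwise, split the costs into the following disjoint parts.

- **Idle cost in requested slots.** Both sequences pay the same.
- **A gap between consecutive requests, including any power-up at its end.** Let $L$ be the total idle cost of the slots in the gap. The cover either keeps the server running or powers it up again, so it pays at least $\min(L,\beta_j)$. The algorithm pays $L$ if $L\le\beta_j$. Otherwise it pays at most $\beta_j$ for idling and $\beta_j$ for one power-up.
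- **The two ends.** The cover pays at least $\beta_j$ to have the server running at the first request. The algorithm pays $\beta_j$ for this, and at most $\beta_j$ for idling after the last request.

In each part the algorithm pays at most twice as much as the cover. ∎

*Proof of Theorem 1.* Since $x_t\ge y_t$, we have $h_t(x_t)\le h_t(y_t)$. Lemmas 3 and 4 give $c_j(X_j)\le2\,\mathrm{OPT}$ for every $j$. By (1) and Lemma 2,

$$
C(X)\le\sum_t h_t(y_t)+2d\cdot\mathrm{OPT}\le(2d+1)\,\mathrm{OPT}.
$$

If every $f_{t,j}$ is constant, then $h_t(y_t)=0$ for all $t$, and the bound becomes $2d\cdot\mathrm{OPT}$. ∎

## 3. Complements

### 3.1 Randomization

Lemmas 2 and 3 do not mention the online algorithm, so we can substitute the randomized ski-rental rule of [4]. For $d\ge2$, the only earlier randomized bound I know of is $\frac{e}{e-1}d$, for a special case of load- and time-independent costs [2].

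**Corollary 5.** *There is a randomized algorithm that is $\big(1+\frac{e}{e-1}d\big)$-competitive against an oblivious adversary.*

*Proof.* Draw $\theta\in[0,1]$ with density $e^\theta/(e-1)$ and replace $\beta_j$ by $\theta\beta_j$ in (2). Consider the parts in the proof of Lemma 4. If $\beta_j=0$, the gaps and ends cost the algorithm nothing. Otherwise, for a gap put $a=\min(L/\beta_j,1)$. Its expected cost is at most

$$
\frac{\beta_j}{e-1}\Big(\int_0^a(1+\theta)e^\theta\,d\theta+a\int_a^1e^\theta\,d\theta\Big)=\frac{e}{e-1}\,a\beta_j=\frac e{e-1}\min(L,\beta_j).
$$

The two ends are bounded by the same calculation with $a=1$. So Lemma 4 holds in expectation with $e/(e-1)$ in place of $2$, and the rest of the proof is unchanged. ∎

### 3.2 The original algorithms

Rule (2) differs slightly from Algorithms $\mathcal A$ and $\mathcal B$ of [1], which do not restart a server's timer at each request. For completeness, we show that $\mathcal B$ needs no error term either. Here we reuse the counting idea of [1]. The change is to charge all of $g_t(y_t)$ to Lemma 2, rather than only its load-dependent part.

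Assume $\beta_j>0$. Both algorithms run one server per live *lease*. In $\mathcal B$, a type-$j$ lease started in slot $s$ is live in slot $t\ge s$ if $\ell_{s+1,j}+\dots+\ell_{t,j}\le\beta_j$. In $\mathcal A$, which is defined for time-independent costs, the inequality is strict. If fewer than $y_{t,j}$ leases are live in slot $t$, new ones are started until exactly $y_{t,j}$ are live. Thus $y_{t,j}\le x_{t,j}\le m_j$.

**Proposition 6.** *Both algorithms are $(2d+1)$-competitive.*

*Proof.* Let $N_j(t)$ be the number of type-$j$ leases started up to slot $t$. We show $\beta_jN_j(t)\le\mathrm{OPT}_t$ by induction. As $\mathrm{OPT}_t$ is nondecreasing, we need only consider a slot $t$ in which such a lease starts.

Let $s<t$ be the last slot such that a lease started in $s$ would no longer be live in $t$, or $s=0$ if there is none. Then $N_j(t)=N_j(s)+y_{t,j}$. Each of the $y_{t,j}$ servers of type $j$ running at the end of $Y^t$ costs at least $\beta_j$ during slots $s+1,\dots,t$. Indeed, either it is powered up there, or $s\ge1$ and it runs throughout. Hence $\mathrm{OPT}_t\ge\mathrm{OPT}_s+\beta_jy_{t,j}$, which completes the induction.

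Since $h_t(x_t)\le h_t(y_t)$,

$$
C(X)\le\sum_tg_t(y_t)+\sum_j\Big(\beta_jN_j(T)+\sum_t\ell_{t,j}(x_{t,j}-y_{t,j})\Big).
$$

Whenever a type-$j$ lease starts, $x_{t,j}=y_{t,j}$. The last sum therefore charges leases only after their first slot, and is at most $\beta_jN_j(T)$. Lemma 2 finishes the proof. ∎

### 3.3 The offline approximation scheme

Identity (1) also gives a short proof of the offline scheme of [1, Theorems 16 and 21]. For $\gamma>1$ let

$$
G_j=\{0,m_j\}\cup\{\lfloor\gamma^k\rfloor: k\in\mathbb Z_{\ge0},\ \gamma^k\le m_j\}.
$$

The paper [1] uses a grid containing this one and proves the factor $2\gamma-1$. Standard threshold rounding gives the factor $\gamma$.

**Proposition 7.** *Some schedule with all $x_{t,j}\in G_j$ costs at most $\gamma\cdot\mathrm{OPT}$.*

*Proof.* Draw $\theta$ uniformly from $[0,1)$. For consecutive points $a<b$ of $G_j$ and $v\in[a,b)$, let $R_j(v)=b$ if $v-a>\theta(b-a)$, and $R_j(v)=a$ otherwise. Put $R_j(m_j)=m_j$. The map $R_j$ is nondecreasing, fixes $G_j$, and satisfies $\mathbb E\,R_j(v)=v$. Consequently

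$$
\mathbb E\,(R_j(v)-R_j(v'))^+=(v-v')^+ .
$$

Let $X^*$ be optimal, and put $v_{t,j}=\min(\gamma x^*_{t,j},m_j)$ and $x_{t,j}=R_j(v_{t,j})$. The interval $[x^*_{t,j},v_{t,j}]$ contains a point of $G_j$. This is clear if $x^*_{t,j}=0$ or $v_{t,j}=m_j$. Otherwise the interval contains some $\gamma^k$, and hence $\lfloor\gamma^k\rfloor$, because its left end is an integer.

It follows that $x_t\ge x_t^*$, so $h_t(x_t)\le h_t(x^*_t)$. Moreover,

$$
\mathbb E\,c_j(X_j)=c_j\big((v_{t,j})_t\big)\le\gamma\,c_j(X^*_j).
$$

By (1), $\mathbb E\,C(X)\le\gamma\cdot\mathrm{OPT}$. ∎

The best grid schedule is found by dynamic programming. In each slot, sweep the table of costs up and down each coordinate to account for switching, then add $g_t$. Take $\gamma=1+\varepsilon$ with $0<\varepsilon\le1$. For fixed $d$, counting an evaluation of $g_t$ as one step as in [1], this gives a $(1+\varepsilon)$-approximation in time $O\big(T\varepsilon^{-d}\prod_j\log(m_j+1)\big)$. We do not treat the offline variant in which $m_j$ varies with time.
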